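\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\e}{e_{HK}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}

\title[Uniform Bounds and the F-Signature]{Short Proofs of Uniform Hilbert-Kunz Bounds and of Lower Semi-Continuity of the F-Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13D40, 13F40, 14B05}

\begin{document}

\begin{abstract}
Polstra proved that Hilbert-Kunz length functions and normalized Frobenius splitting numbers converge uniformly, and that the F-signature is lower semi-continuous, on the spectrum of a ring which is F-finite or essentially of finite type over an excellent local ring. We give short proofs of these theorems. All of the uniform bounds come from one Noetherian induction. Lower semi-continuity needs no uniform bound: on an F-finite domain, the F-signature is an increasing limit of normalized ranks of matrices. The latter argument also applies to the F-signature of a pair.
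\end{abstract}

\maketitle

\section{Introduction}

Rings in this paper are commutative and Noetherian of prime characteristic $p$. The letters $q,q',q_0$ stand for powers of $p$, the length of a module is written $\lambda(-)$, and its least number of generators $\mu(-)$. For an $R$-module $M$, we write $F^q_*M$ for the group $M$ with $r\in R$ acting as $r^q$. The ring $R$ is \emph{F-finite} if $F^p_*R$ is finitely generated.

\medskip

Let $(R,\m)$ be local. The \emph{Hilbert-Kunz multiplicity} $\e(I,M)$ of a finitely generated module $M$ at an $\m$-primary ideal $I$ is the limit of $\lambda(M/I^{[q]}M)/q^{\dim M}$, which exists by a theorem of Monsky \cite{Monsky}. The \emph{F-signature} $s(R)$ of Huneke and Leuschke \cite{HL} is the limit of the normalized Frobenius splitting numbers $s_q(R)$, which exists by a theorem of Tucker \cite{Tucker}. For an F-finite domain, $s_q(R)$ is the proportion of the rank of $F^q_*R$ taken up by a largest free summand. The general definition is recalled in Section \ref{Prelim}.

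\medskip

Now let $R$ be F-finite or essentially of finite type over an excellent local ring. Polstra showed in \cite{Polstra} that there is a constant $C$, depending only on $R$ and $M$, such that
\[
\left|\frac{\lambda(M_P/I^{[q]}M_P)}{q^{\dim M_P}}-\e(I,M_P)\right|\leq \frac{C}{q}\,\lambda(R_P/I)
\qquad\text{and}\qquad
|s_q(R_P)-s(R_P)|\leq \frac{C}{q}
\]
for all $q$, all primes $P$, and all $PR_P$-primary ideals $I$. He deduced that $P\mapsto s(R_P)$ is lower semi-continuous, and he recovered Smirnov's theorem \cite{Smirnov} on the upper semi-continuity of Hilbert-Kunz multiplicity. Theorems \ref{Uniform} and \ref{LSC} below give the uniform bounds, the uniform convergence, and the lower semi-continuity in the full generality of \cite{Polstra}. For the first two, the local base ring need not be excellent.

\medskip

Polstra begins with a global form of a lemma of Dutta \cite{Dutta}, which controls prime filtrations of all the modules $F^q_*R$ at once. From it he obtains the \emph{uniform growth bound} $\lambda(M_P/P^{[q]}M_P)\leq Cq^{\dim M_P}$. The simplest later treatment that we know is by Polstra and Tucker \cite[Section 3]{PT}. They compare $F^p_*R$ with a free module and sum a geometric series. That argument concerns reduced, locally equidimensional F-finite rings, and it quotes the uniform growth bound from \cite{Polstra}, both for uniform convergence and for semi-continuity. Lyu and Meng \cite{LM} have since extended the theorems to all excellent rings, by a longer argument based on a uniform Cohen-Gabber theorem.

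\medskip

We make two simplifications. The first is that lower semi-continuity requires neither uniform convergence nor the uniform growth bound. On an F-finite domain, replace the Frobenius splitting ideals $I_q$ by $I_q:c$ for one well chosen element $c$. Their normalized colengths then \emph{increase} to the F-signature, with no error term to control, and a supremum of lower semi-continuous functions is lower semi-continuous. To our knowledge this monotonicity is new. The insensitivity of such limits to a colon by a fixed element is familiar from \cite{BST}, and $c$ is found by the squaring device used by Hochster and Huneke to construct test elements \cite{HH89}.

\medskip

The second is that the uniform growth bound needs no proof of its own. The convergence estimate for $M$ implies the growth bound for $M$, and it uses the growth bound only for modules of smaller support. One induction therefore proves both, for arbitrary modules and with no prime filtration of $M$ or of $F^q_*R$. It is a numerical counterpart of the induction behind Dutta's lemma. Its inductive step is the comparison of \cite{Monsky} and \cite{PT}, with nilpotents handled by a power of Frobenius as in \cite{Monsky}. We run it for a length function modeled on Yao's definition of $s_q$ \cite{Yao}. This covers both invariants and makes the theory of approximately Gorenstein rings, used in \cite{Polstra}, unnecessary.

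\medskip

Section \ref{Prelim} introduces the length function. Section \ref{Ffinite} contains the induction, and Section \ref{Descent} removes F-finiteness and records uniform convergence. Section \ref{Continuity} proves lower semi-continuity and can be read directly after Section \ref{Prelim}. Section \ref{Pairs} treats pairs.

\section{Preliminary Results}\label{Prelim}

If $P$ is a prime of an F-finite ring $R$, with residue field $\kappa(P)$, put $\alpha(P)=\log_p[\kappa(P):\kappa(P)^p]$. The functor $F^q_*$ is exact and commutes with localization, and it multiplies lengths of $R_P$-modules by $q^{\alpha(P)}$. Kunz \cite[Proposition 2.3]{Kunz} proved that
\begin{equation}\label{Kunz}
\alpha(Q)=\alpha(P)+\dim R_P/QR_P\qquad\text{for all primes } Q\subseteq P.
\end{equation}

Let $(R,\m,k)$ be any local ring and $M$ a finitely generated $R$-module. By a \emph{finite length inclusion} we mean an injection $\iota:L\to N$ of $R$-modules with $\lambda(L)<\infty$. The module $N$ is arbitrary. Define
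\[
\ell_q(\iota,M)=\lambda\bigl(\operatorname{image}(L\otimes_RF^q_*M\to N\otimes_RF^q_*M)\bigr).
\]
Here and below, such tensor products are regarded as $R$-modules through the original action of $R$ on $M$. For instance, $R/I\otimes_RF^q_*M=M/I^{[q]}M$. The function $\ell_q(\iota,-)$ is additive on direct sums.

\medskip

Two inclusions matter to us. If $I\subseteq J$ are ideals of finite colength and $\iota$ is $J/I\to R/I$, then $\ell_q(\iota,M)=\lambda(J^{[q]}M/I^{[q]}M)$. If $\iota$ is the inclusion of $k$ in its injective hull $E$, then $\ell_q(\iota,R)/q^{\dim R}$ is by definition $s_q(R)$; see \cite{Yao} or \cite[Definition 1.1]{EY}. Equivalently, if $u$ generates the socle of $E$, then
\[
s_q(R)=\frac{\lambda(R/I_q)}{q^{\dim R}},\qquad\text{where } I_q=\{x\in R\mid u\otimes x=0\text{ in }E\otimes_RF^q_*R\}\supseteq\m^{[q]}.
\]
When $R$ is F-finite, Matlis duality gives the usual description of $I_q$ as the set of $x$ such that $\varphi(x)\in\m$ for all $\varphi\in\Hom_R(F^q_*R,R)$.

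\begin{Lemma}\label{Length}
Let $\iota:L\to N$ be a finite length inclusion over a local ring $(R,\m,k)$, and let $M$ be a finitely generated $R$-module.
\begin{enumerate}
\item If $M'\to M\to T\to 0$ is an exact sequence of finitely generated modules, then
\[
\ell_q(\iota,M)\leq \ell_q(\iota,M')+\lambda(L)\,\lambda(T/\m^{[q]}T).
\]
In particular, $\ell_q(\iota,M)\leq\lambda(L)\,\lambda(M/\m^{[q]}M)$.
\item If $R$ is F-finite, then $\ell_q(\iota,F^{q_0}_*M)=q_0^{\alpha(\m)}\ell_{qq_0}(\iota,M)$.
\item If $R\to S$ is a flat local map with $n=\lambda_S(S/\m S)<\infty$, then $\lambda_S(L\otimes S)=n\lambda(L)$ and $\ell_q(\iota\otimes S,M\otimes S)=n\,\ell_q(\iota,M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The image defining $\ell_q(\iota,M')$ maps to the image defining $\ell_q(\iota,M)$. By right exactness the cokernel is a quotient of $L\otimes F^q_*T$. Tensoring a composition series of $L$ with $F^q_*T$ shows that this module has length at most $\lambda(L)\lambda(T/\m^{[q]}T)$. For the last assertion take $M'=0$.

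(2) The image on the left is $F^{q_0}_*$ of the image on the right.

(3) For every $R$-module $X$ there is a natural isomorphism of $S$-modules
\[
(X\otimes_RS)\otimes_SF^q_*(M\otimes_RS)\simeq (X\otimes_RF^q_*M)\otimes_RS.
\]
By flatness, $-\otimes_RS$ preserves images and multiplies lengths by $n$.
\end{proof}

\section{Uniform Bounds in the F-Finite Case}\label{Ffinite}

\begin{Theorem}\label{Bound}
Let $R$ be F-finite and $M$ a finitely generated $R$-module. There is a constant $C$ with the following property. For every $P\in\Supp(M)$ and every finite length inclusion $\iota:L\to N$ over $R_P$, the numbers $h_q=\ell_q(\iota,M_P)/q^{\dim M_P}$ satisfy
\[
h_q\leq C\lambda(L)\qquad\text{and}\qquad |h_{qq'}-h_q|\leq \frac{C}{q}\lambda(L)\qquad\text{for all } q,q'.
\]
\end{Theorem}

\begin{proof}
By Noetherian induction, assume the theorem for modules whose support is strictly contained in $\Supp(M)$. It suffices to find a constant $C'$, independent of $P$, $\iota$ and $q$, with
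\begin{equation}\label{Step}
|h_{pq}-h_q|\leq \frac{C'}{q}\lambda(L).
\end{equation}
Indeed, summing a geometric series gives the second inequality with constant $2C'$, and the first follows from the second because $h_1\leq\mu(M)\lambda(L)$.

\medskip

Write $d=\dim M_P$. By \eqref{Kunz}, $\alpha(P)+d=\alpha(Q)$ for some minimal prime $Q$ of $M$. Thus $\alpha(P)+d$ takes finitely many values, and we may restrict attention to those $P$ at which it has a given value $\gamma$. Let $\Sigma\neq\emptyset$ be the set of minimal primes $Q$ of $M$ with $\alpha(Q)=\gamma$.

Put $\fa=\sqrt{\Ann M}$ and choose $q_0$ with $\fa^{[q_0]}M=0$. The finitely generated modules
\[
G=(F^{q_0}_*M)^{\oplus p^\gamma}\qquad\text{and}\qquad H=F^p_*F^{q_0}_*M
\]
are killed by $\fa$. At each $Q\in\Sigma$ they are $\kappa(Q)$-vector spaces of the same dimension, since $\alpha(Q)=\gamma$. Inverting the elements outside $\bigcup_{Q\in\Sigma}Q$ turns $R/\fa$ into $\prod_{Q\in\Sigma}\kappa(Q)$, and so makes $G$ and $H$ isomorphic. Clearing denominators gives maps $G\to H$ and $H\to G$ which are isomorphisms at every $Q\in\Sigma$. Let $T$ be the direct sum of their cokernels.

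\medskip

We have $\Supp(T)\subseteq\Supp(M)\setminus\Sigma$, so the theorem holds for $T$, with a constant $C_T$. By \eqref{Kunz}, every $Q\subseteq P$ in $\Supp(M)$ with $\dim R_P/QR_P=d$ lies in $\Sigma$. Hence $T_P$ is zero or has dimension less than $d$. In either case $\lambda(T_P/P^{[q]}T_P)\leq C_Tq^{d-1}$, by the first inequality for $T$ and the identity map of $\kappa(P)$. Lemma \ref{Length}(2), followed by Lemma \ref{Length}(1) for each of the two maps, now gives
\[
(pq_0)^\gamma q^d\,|h_{pqq_0}-h_{qq_0}|=|\ell_q(\iota,H_P)-\ell_q(\iota,G_P)|\leq C_Tq^{d-1}\lambda(L).
\]
This proves \eqref{Step} for $q\geq q_0$ whenever $C'\geq q_0C_T$. For $q\leq q_0$ we have
\[
0\leq h_q\leq\lambda(L)\,\lambda(M_P/P^{[q_0]}M_P)\leq\lambda(L)\,\mu(F^{q_0}_*M),
\]
so \eqref{Step} holds for $q<q_0$ whenever $C'\geq q_0\,\mu(F^{q_0}_*M)$.
\end{proof}

\section{Uniform Bounds and Uniform Convergence Over a Local Base}\label{Descent}

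The inequalities of Theorem \ref{Bound} are unchanged when all lengths are multiplied by the same number. Polstra uses this cancellation for the $\Gamma$-construction in \cite[Section 4]{Polstra}. It works for any faithfully flat F-finite extension.

\begin{Proposition}\label{Finite type}
Theorem \ref{Bound} also holds when $R$ is essentially of finite type over a local ring $A$.
\end{Proposition}

\begin{proof}
Write $\hat A=k[[x_1,\ldots,x_m]]/\fb$ and let $B=\bar k[[x_1,\ldots,x_m]]/(\fb)$, where $\bar k$ is an algebraic closure of $k$. Then $B$ is F-finite and faithfully flat over $A$. So $S=R\otimes_AB$ is faithfully flat over $R$, and it is F-finite because it is essentially of finite type over $B$. Let $C$ be the constant of Theorem \ref{Bound} for the $S$-module $M\otimes_RS$.

Given $P$ and $\iota$, choose $Q$ minimal among the primes of $S$ lying over $P$. The map $R_P\to S_Q$ is flat and local with Artinian closed fiber, so $\dim (M\otimes_RS)_Q=\dim M_P$. By Lemma \ref{Length}(3), extending scalars to $S_Q$ multiplies $\lambda(L)$ and every $h_q$ by the same positive integer. Hence $C$ works for $M$.
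\end{proof}

\begin{Theorem}\label{Uniform}
Let $R$ be F-finite or essentially of finite type over a local ring, and let $M$ be a finitely generated $R$-module. There is a constant $C$ such that the following hold for all $q,q'$.
\begin{enumerate}
\item If $P\in\Supp(M)$, $d=\dim M_P$, and $I\subseteq J\subseteq R_P$ are ideals with $I$ primary to $PR_P$, then
\begin{align*}
\lambda\left(\frac{J^{[q]}M_P}{I^{[q]}M_P}\right)&\leq Cq^d\lambda(J/I),\\
\left|(q')^d\lambda\left(\frac{J^{[q]}M_P}{I^{[q]}M_P}\right)-\lambda\left(\frac{J^{[qq']}M_P}{I^{[qq']}M_P}\right)\right|&\leq C(q')^dq^{d-1}\lambda(J/I),\\
\left|\frac{\lambda(M_P/I^{[q]}M_P)}{q^d}-\e(I,M_P)\right|&\leq\frac Cq\,\lambda(R_P/I).
\end{align*}
\item If $P\in\Spec(R)$, then $|s_q(R_P)-s_{qq'}(R_P)|\leq C/q$ and $|s_q(R_P)-s(R_P)|\leq C/q$.
\end{enumerate}
In particular, the Hilbert-Kunz length functions divided by $\lambda(R_P/I)$ converge uniformly in $P$ and $I$, and the normalized Frobenius splitting numbers converge uniformly in $P$.
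\end{Theorem}

\begin{proof}
Apply Theorem \ref{Bound} or Proposition \ref{Finite type}. For (1) use the module $M$ and the inclusion $J/I\to R_P/I$. The third inequality follows from the second on taking $J=R_P$ and $q'\to\infty$. For (2) use the module $R$ and the inclusion of $\kappa(P)$ in its injective hull, and again let $q'\to\infty$.
\end{proof}

This recovers Propositions 3.3 and 4.3 and Theorems 3.6, 4.4, 5.1, 5.5 and 5.6 of \cite{Polstra}. (Theorems 3.6 and 4.4 there have $\height P$ for some occurrences of $d$. They are applied over $R/\Ann M$, where the two agree.) As in \cite{Polstra}, Smirnov's theorem follows, because each function $P\mapsto\lambda(R_P/P^{[q]}R_P)/q^{\height P}$ is upper semi-continuous when $R$ is excellent and locally equidimensional \cite{Kunz, SB}.

\section{Lower Semi-Continuity of the F-Signature}\label{Continuity}

Nothing from Sections \ref{Ffinite} and \ref{Descent} is used from here on. The only estimate we need concerns a single local ring $(R,\m)$ of dimension $d$. If the ideal $\fb$ lies in no minimal prime, then
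\begin{equation}\label{Samuel}
\lambda\bigl(R/(\fb+\m^{[q]})\bigr)/q^d\longrightarrow 0.
\end{equation}
This follows from the Hilbert-Samuel polynomial of $R/\fb$, since $\m^{nq}\subseteq\m^{[q]}$ when $\m$ is generated by $n\geq1$ elements.

\medskip

For an F-finite ring $R$, we view $\CC_q=\Hom_R(F^q_*R,R)$ as the set of additive maps $\varphi:R\to R$ with $\varphi(r^qx)=r\varphi(x)$. Thus $\CC_q\circ\CC_{q'}\subseteq\CC_{qq'}$. Since $\CC_q$ commutes with localization, the ideal $I_q$ of $R_P$ is
\[
I_q(P)=\{x\in R_P\mid \varphi(x)\in PR_P\text{ for all }\varphi\in\CC_q\}.
\]

\begin{Proposition}\label{Monotone}
Let $R$ be an F-finite domain. There is a nonzero $c\in R$ such that the functions
\[
t_q(P)=\frac{\lambda\bigl(R_P/(I_q(P):c)\bigr)}{q^{\height P}}
\]
on $\Spec(R)$ satisfy $t_q\leq t_{pq}$, are lower semi-continuous, and converge pointwise to $s(R_P)$. Consequently $s(R_P)=\sup_q t_q(P)$ is a lower semi-continuous function of $P$.
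\end{Proposition}

\begin{proof}
Let $\gamma=\alpha(0)$, so that $\gamma=\alpha(P)+\height P$ for all $P$ by \eqref{Kunz}. The module $F^p_*R$ has rank $r=p^\gamma$. Hence there are an $R$-linear map $\psi=(\psi_1,\ldots,\psi_r):F^p_*R\to R^{\oplus r}$ and a nonzero $a\in R$ with $aR^{\oplus r}\subseteq\psi(R)$. Take $c=a^2$. As $p\geq2$,
\begin{equation}\label{Square}
cR^{\oplus r}\subseteq a\,\psi(R)=\psi(a^pR)\subseteq\psi(cR).
\end{equation}
For a prime $P$ of height $d$, let $V_q$ be the submodule of $R_P/I_q(P)$ generated by $c$. It is isomorphic to $R_P/(I_q(P):c)$, so $\lambda(V_q)=q^dt_q(P)$.

\medskip

\emph{Monotonicity.} Since $\CC_q\circ\psi_i\subseteq\CC_{pq}$, each $\psi_i$ maps $I_{pq}(P)$ into $I_q(P)$. So $\psi$ induces an $R_P$-linear map
\[
F^p_*\bigl(R_P/I_{pq}(P)\bigr)\longrightarrow \bigl(R_P/I_q(P)\bigr)^{\oplus r}.
\]
By \eqref{Square}, the image of $F^p_*V_{pq}$ contains $V_q^{\oplus r}$. Thus $p^{\alpha(P)}\lambda(V_{pq})\geq p^{\alpha(P)+d}\lambda(V_q)$, which says that $t_{pq}(P)\geq t_q(P)$.

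\medskip

\emph{Semi-continuity.} Choose $R$-module generators $\varphi_1,\ldots,\varphi_n$ of $\CC_q$ and $x_1,\ldots,x_m$ of $F^q_*R$. The $R_P$-linear map $F^q_*R_P\to\kappa(P)^{\oplus n}$ given by $x\mapsto(\varphi_i(cx))_i$ has kernel $F^q_*(I_q(P):c)$. Its image therefore has dimension $q^{\alpha(P)}\lambda(V_q)$, that is,
\[
q^\gamma\, t_q(P)=\operatorname{rank}_{\kappa(P)}\bigl(\varphi_i(cx_j)\bigr)_{i,j}.
\]
This matrix has entries in $R$ and does not depend on $P$. Its rank modulo $P$ is lower semi-continuous, because the nonvanishing of a minor is an open condition.

\medskip

\emph{Convergence.} We have $s_q(R_P)-t_q(P)=\lambda\bigl(R_P/(cR_P+I_q(P))\bigr)/q^d$. As $I_q(P)$ contains $P^{[q]}R_P$, this tends to $0$ by \eqref{Samuel}.
\end{proof}

The reduction to domains rests on a well known fact, which has a direct proof.

\begin{Lemma}\label{Domain}
A local ring $R$ which is not a domain has $s(R)=0$.
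\end{Lemma}

\begin{proof}
If $x\neq0$, then $xE\neq0$, so the socle generator is $u=xv$ for some $v\in E$. Then $u\otimes y=v\otimes x^qy$, so $I_q$ contains every $y$ with $x^qy=0$. If $R$ has a nonzero nilpotent, it follows that $I_q=R$ for large $q$. Otherwise $R$ has two distinct minimal primes. They consist of zerodivisors, so their sum $\fb$ lies in every $I_q$, and \eqref{Samuel} applies.
\end{proof}

To leave the F-finite case we use the standard reduction indicated in \cite[Section 5]{EY}. It relies on the following four facts about base change.
\begin{enumerate}
\item[(a)] If $R\to S$ is a flat local map, then $s(R)\geq s(S)$, with equality if the closed fiber is regular \cite[Section 5]{Yao}.
\item[(b)] If $R$ is essentially of finite type over a complete local ring and $P\in\Spec(R)$, then there is a faithfully flat, purely inseparable, F-finite $R$-algebra $R^\Gamma$ such that $PR^\Gamma$ is prime \cite[(6.11) and Lemma 6.13]{HH94}.
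\item[(c)] If $R$ is essentially of finite type over an excellent local ring $A$, then $R\to R\otimes_A\hat A$ is faithfully flat with regular fibers \cite[(33.E), Lemma 4]{Matsumura}.
\item[(d)] If $R\to S$ is faithfully flat, then a subset of $\Spec(R)$ whose preimage in $\Spec(S)$ is open is itself open \cite[Corollaire 2.3.12]{EGA}.
\end{enumerate}

\begin{Theorem}\label{LSC}
If $R$ is F-finite or essentially of finite type over an excellent local ring, then $P\mapsto s(R_P)$ is lower semi-continuous on $\Spec(R)$.
\end{Theorem}

\begin{proof}
Let $R$ be F-finite. A nonnegative function is lower semi-continuous wherever it vanishes, so consider $P$ with $s(R_P)>0$. By Lemma \ref{Domain}, $R_P$ is a domain. Then so is $R_f$ for some $f\notin P$, and Proposition \ref{Monotone} applies to $R_f$.

Next let $R$ be essentially of finite type over a complete local ring. Fix $P$ and choose $R^\Gamma$ as in (b). The map $\Spec(R^\Gamma)\to\Spec(R)$ is a homeomorphism. By (a), the F-signature function of $R$ is everywhere at least that of $R^\Gamma$, and the two agree at $P$, where the closed fiber is a field. The smaller function is lower semi-continuous, so the larger is lower semi-continuous at $P$.

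Finally let $R$ be essentially of finite type over an excellent local ring $A$. By (a) and (c), the F-signature function of $R$ pulls back to that of $R\otimes_A\hat A$, which we have just shown to be lower semi-continuous. By (d), each set $\{P\mid s(R_P)>\delta\}$ is open.
\end{proof}

\section{The F-Signature of Pairs}\label{Pairs}

Let $R$ be an F-finite domain. A \emph{Cartier subalgebra} $\DD$ is a family of subgroups $\DD_q\subseteq\CC_q$ with $\DD_1=\CC_1$ and $\DD_q\circ\DD_{q'}\subseteq\DD_{qq'}$. Using $\DD_q$ in place of $\CC_q$ in the formula for $I_q(P)$ defines ideals $I^\DD_q(P)\supseteq P^{[q]}R_P$. The set of $q$ with $I^\DD_q(P)\neq R_P$ is closed under multiplication. Blickle, Schwede, and Tucker \cite[Theorem 3.11]{BST} showed that $\lambda(R_P/I^\DD_q(P))/q^{\height P}$ converges along this set. The limit is written $s(R_P,\DD)$, and is taken to be $0$ if the set is $\{1\}$. We obtain the semi-continuity assertion of \cite[Theorem 6.4]{Polstra} from the proof already given.

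\begin{Theorem}
For every Cartier subalgebra $\DD$ on an F-finite domain $R$, the function $P\mapsto s(R_P,\DD)$ is lower semi-continuous.
\end{Theorem}

\begin{proof}
We may assume that there is a nonzero $\varphi\in\DD_{q_0}$ with $q_0>1$, as otherwise the function is zero. Let $K$ be the fraction field of $R$, and let $y_1,\ldots,y_r\in R$ be a $K$-basis of $F^{q_0}_*K$, so that $r=q_0^\gamma$ with $\gamma=\alpha(0)$. The bilinear form $(x,y)\mapsto\varphi(xy)$ on $F^{q_0}_*K$ is nondegenerate. Hence the maps $\psi_i(x)=\varphi(y_ix)$, which lie in $\DD_{q_0}$, define a map $\psi:F^{q_0}_*R\to R^{\oplus r}$ with torsion cokernel.

Run the proof of Proposition \ref{Monotone} with this $\psi$, replacing $p$ by $q_0$ and $\CC$ by $\DD$. As $q$ ranges over the powers of $q_0$, we get lower semi-continuous functions $t_q$ which increase to the limit of $\lambda(R_P/I^\DD_q(P))/q^{\height P}$ along those powers. This limit is $s(R_P,\DD)$, because a multiplicatively closed set of powers of $p$ with an element greater than $1$ contains infinitely many powers of $q_0$.
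\end{proof}

\end{document}
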